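# The sharp dependence on the dimension in high-accuracy embeddings of subspaces of $L_p$ into $\ell_p^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_p(d,\varepsilon)$ be the least $N$ such that every $d$-dimensional subspace of $L_p$ embeds into $\ell_p^N$ with distortion $1+\varepsilon$. For every $p>0$ that is not an even integer, we prove that
$$N_p(d,\varepsilon)\asymp_p d^{\frac12-p}\,(\log d)\;\varepsilon^{-\frac{2(d-1)}{d+2p}}\qquad(d\ge2,\ \varepsilon\le d^{-C_pd}),$$
with constants depending only on $p$. The power of $\varepsilon$ was previously known for $p\ge1$, with constants whose dependence on $d$ was undetermined.

## 1. Introduction

Let $N_p(d,\varepsilon)$ be the least $N$ such that every $d$-dimensional subspace $E$ of real $L_p[0,1]$ admits a linear map $T:E\to\ell_p^N$ with $\|f\|_p\le\|Tf\|_p\le(1+\varepsilon)\|f\|_p$. For even integers $p$ there are isometric embeddings, so throughout we assume
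$$p\in(0,\infty)\setminus2\mathbb N,\qquad d\ge2,\qquad\text{and put}\qquad\alpha=\frac{2(d-1)}{d+2p}.$$

**Known results in fixed dimension.** Li [L1] proved that $N_p(d,\varepsilon)\le C_{d,p}\,\varepsilon^{-\alpha}$ for $p\ge1$. The case $p=1$ is due to Matoušek [M] and Siegel [S]. The lower bound $c_{d,p}\,\varepsilon^{-\alpha}$ is due to Bourgain, Lindenstrauss and Milman [BLM] for $p=1$, and to Li, Lin and Woodruff [LLW] for $p>1$. These results do not determine how the constants depend on $d$.

**Known results in growing dimension.** The classical upper bound is $d^{\max(1,p/2)}\varepsilon^{-2}$ times logarithmic factors. The logarithms of $d$ were recently removed, giving the upper bounds

- $C_p\,d\,\varepsilon^{-2}$ for $p=1$ (Reis and Rothvoss [RR]) and for $1<p<2$ (Dai and Kosov [DK1]);
- $C_p\,d\,\varepsilon^{-2/p}\log^{1/p}(2/\varepsilon)$ for $0<p<1$ (Dai and Kosov [DK2]);
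- $C_{p,\sigma}\,d^{p/2}\varepsilon^{-2-\sigma}$ for $p>2$ and $\sigma>0$ (Pellegrino and Teixeira [PT]).

None of these has the exponent $\alpha$. Li [L2] proved the lower bound $d/(\varepsilon^2\operatorname{polylog}(d/\varepsilon))$ for $p\ge1$ and $d\gtrsim_p\log(1/\varepsilon)$. We treat the complementary range $d\lesssim_p\log(1/\varepsilon)$.

**Theorem 1.** *There are constants $c,C>0$, depending only on $p$, such that the following hold for all $d\ge2$.*

*(i) If $0<\varepsilon\le d^{-Cd}$, then*
$$c\,d^{\frac12-p}(\log d)\,\varepsilon^{-\alpha}\le N_p(d,\varepsilon)\le C\,d^{\frac12-p}(\log d)\,\varepsilon^{-\alpha}.$$

*(ii) If $0<\varepsilon\le e^{-Cd}$, then*
$$c\,d^{\frac12-p}(\log d)\,\varepsilon^{-\alpha}\le N_p(d,\varepsilon)\le C\,d^{1-p}(\log d)\,\varepsilon^{-\alpha}.$$

Part (i) determines the exact order in $d$, including the logarithm, of the asymptotic constant in Li's theorem. In particular, that constant tends to zero as $d\to\infty$. The theorem also covers $0<p<1$, where to our knowledge it is new even for fixed $d$.

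For $p=1$, part (i) says that the number of segments needed to approximate an arbitrary zonoid in $\mathbb R^d$ by a zonotope is, up to absolute constants,
$$\frac{\log d}{\sqrt d}\,\varepsilon^{-2(d-1)/(d+2)}.$$
In the intermediate range $d^{-Cd}<\varepsilon\le e^{-Cd}$ our bounds differ by a factor $\sqrt d$, and we do not close this gap.

The theorem also gives a single bound containing the embedding theorems of [RR], [DK1] and, for $p<2$, [L1].

**Corollary 2.** *If $1\le p<2$, then $N_p(d,\varepsilon)\le C_p\,d\,\varepsilon^{-\alpha}$ for all $d\ge2$ and all $0<\varepsilon<1/2$.*

*Proof.* For $\varepsilon\le e^{-Cd}$ use Theorem 1(ii). Otherwise $\varepsilon^{-2}\le C_p\varepsilon^{-\alpha}$, because $2-\alpha=(4p+2)/(d+2p)$, and [RR, DK1] apply. ∎

**Methods.** The upper bound uses iterated partial colouring, as in [M, S, L1]. From [L1] we take the splitting of $|t|^p$ into a polynomial and a remainder of small variation, and the packing argument for that remainder. The main new step is a low-rank approximation of the kernel $|\langle x,a\rangle|^p$ whose resolution adapts to the densities of two arbitrary measures (Lemma 6). It rests on an anticoncentration estimate for inner products, suggested by a theorem of Rao and Yehudayoff [RY] on the discrete cube.

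For the lower bound we encode signs in the weights of a fixed point set, as in [LWW]. We then test the error against exponentials of a Gaussian field, which play the role of Riesz products.

## 2. Preliminaries

Constants $c,C,C_1,\dots$ depend only on $p$. Put $n=d-1$. We write $|\cdot|$ for the Euclidean norm, $B(z,\rho)$ for closed Euclidean balls, $B=B(0,1)$, and $S$ for the unit sphere of $\mathbb R^d$. Factors $d^C$ and $C^d$ can be absorbed into $C^n$. We will use
$$\frac1\alpha=\frac12+\frac{p+1/2}{n},\qquad\frac1{p+1}\le\alpha<2,\qquad X^{\alpha/2}\asymp X\ \text{ whenever }d^{-C}\le X\le d^C.\tag{1}$$

We quote the following results.

**(T1) Haussler [H].** On a measure space of mass at most $1$, a family of sets of VC-dimension at most $n$ has, for $0<u\le1$, a $u$-net of size at most $(C/u)^n$ with respect to the measure of the symmetric difference.

**(T2) Brascamp–Lieb, in Ball's form [Ba].** If $a_i\in S$, $c_i>0$ and $\sum c_i\,a_i\otimes a_i=I$, then $\int_{\mathbb R^d}\prod_if(\langle x,a_i\rangle)^{c_i}dx\le(\int_{\mathbb R}f)^d$ for $f\ge0$.

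**(T3) Babenko–Beckner [Be].** If $2\le q<\infty$, $s=q/(q-1)$, $\theta>0$ and $F,G\in L_1\cap L_s(\mathbb R^d)$, then
$$\Big|\iint e^{i\theta\langle y,z\rangle}F(y)G(z)\,dy\,dz\Big|\le(2\pi/\theta)^{d/q}\big(s^{1/s}q^{-1/q}\big)^{d/2}\|F\|_s\|G\|_s.$$

**(T4) Partial colouring [R, Lemma 9].** There are absolute constants $c_0,\kappa_0>0$ with the following property for all large $k$. Let $F\subset\mathbb R^k$ be a subspace of codimension at most $c_0k$. Let $\mathcal K\subset F$ be closed, convex and symmetric, with standard Gaussian measure in $F$ at least $e^{-c_0k}$. Then some point of $\mathcal K\cap[-1,1]^k$ has at least $\kappa_0k$ coordinates equal to $\pm1$.

**(T5) Gaussian inequalities [LT, J].**

- (Šidák) The Gaussian measure of an intersection of symmetric slabs is at least the product of their measures.
- (Sudakov) If $v_1,\dots,v_J$ have mutual distances at least $\Delta$ and $\xi$ is a standard Gaussian vector, then $\mathbb E\max_j\langle\xi,v_j\rangle\ge c\Delta\sqrt{\log J}$.
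- (Hypercontractivity) If $Y$ lies in the $k$th Wiener chaos, then $\|Y\|_8\le7^{k/2}\|Y\|_2$.

Let $P$ be the sum of the terms of degree less than $p$ in the Taylor series of the cosine. The function $\cos-P$ has constant sign, so scaling gives
$$|t|^p=c_p\int_0^\infty\big(\cos st-P(st)\big)s^{-1-p}\,ds\tag{2}$$
with a real $c_p\ne0$. The integral converges absolutely because $p\notin2\mathbb N$.

**Lemma 3.** *One can write $|t|^p=h(t)+b(t)$, where $h$ is smooth with $\|h^{(k)}\|_\infty\le C$ for every integer $k>p$, and $b$ is absolutely continuous with $\int|b'|\le C$ and $b(t)^2\le C/(1+t^2)$.*

*Proof.* Take a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $b(t)=c_p\int_0^\infty\zeta(s)\cos(st)s^{-1-p}ds$. By (2), $h=|t|^p-b$ is a polynomial of degree less than $p$ plus
$$c_p\int_0^1(1-\zeta(s))(\cos st-P(st))s^{-1-p}ds.$$
Differentiating under the integral gives the claims about $h$. Three integrations by parts give $|b(t)|+|b'(t)|\le C|t|^{-3}$ for $|t|\ge1$. On $[-1,1]$ use $b=|t|^p-h$. ∎

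For $\tau>0$ put $h_\tau=\tau^ph(\cdot/\tau)$ and $b_\tau=\tau^pb(\cdot/\tau)$. Then $|t|^p=h_\tau+b_\tau$ and $\int|b_\tau'|\le C\tau^p$.

Let $I$ be an interval of length at most $\ell$, and let $K\ge\max(p,2e\ell/\tau)$ be an integer. The degree-$K$ Taylor polynomial $q$ of $h_\tau$ at the left endpoint of $I$ satisfies
$$\sup_I|h_\tau-q|\le\int_I|h_\tau'-q'|\le C\tau^p\frac{(\ell/\tau)^{K+1}}{(K+1)!}\le C\tau^p2^{-K}.\tag{3}$$
For $K\ge n$, the polynomials of degree at most $K$, restricted to an affine hyperplane or to $S$, form a space of dimension at most
$$2\binom{K+n}{n}\le(CK/n)^n.\tag{4}$$

## 3. Low-rank approximation

Put $R=3d^{1/p}$ and $f_x(a)=|\langle x,a\rangle|^p$. A *disc* is the intersection of an affine hyperplane of $\mathbb R^d$ with a ball of radius $1$ contained in $RB$. In this section $D$ is a disc and $\mu$ is a finitely supported probability measure on $S$.

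**Lemma 4.** *For each $a$ let $\beta_a$ be absolutely continuous on $I_a=\{\langle x,a\rangle:x\in D\}$, with $\int_{I_a}|\beta_a'|\le v$. For $0<u\le1$, the family of functions $a\mapsto\beta_a(\langle x,a\rangle)$, $x\in D$, has a $v\sqrt u$-net in $L_2(\mu)$ of size at most $(C/u)^n$.*

*Proof.* The sets $E_x=\{(a,t):t<\langle x,a\rangle\}$, $x\in D$, have VC-dimension at most $n$. Indeed, some nontrivial linear combination of any $n+1$ affine functions on a hyperplane is constant, and this excludes a sign pattern.

The measure $d\pi=v^{-1}\mathbf 1_{I_a}(t)|\beta_a'(t)|\,dt\,d\mu(a)$ has mass at most $1$. The difference of the functions indexed by $x$ and $x'$ is bounded by $v$ and has $L_1(\mu)$-norm at most $v\,\pi(E_x\triangle E_{x'})$. Its squared $L_2(\mu)$-norm is therefore at most $v^2\pi(E_x\triangle E_{x'})$. Apply (T1). ∎

**Lemma 5.** *Let $d\ge4$, $\theta>0$ and $0<\rho\le\min(1,1/\theta)$. Let $\nu_1,\nu_2$ be positive measures on $\mathbb R^d$ of mass at most $1$, each supported in a ball of radius $1$. If $\nu_j(B(z,\rho))\le(A_j\rho)^d$ for all $z$ and $j=1,2$, then*
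$$\Big|\iint e^{i\theta\langle x,a\rangle}d\nu_1(x)\,d\nu_2(a)\Big|\le Cd\,(A_1A_2/\theta)^2.$$

*Proof.* Take $q=d/2$ in (T3). Since $s^{q/s}\le e$, the constant there is at most $C/(d\theta^2)$.

The same inequality holds for $\mathbb C^m$-valued $F,G$ with the bilinear product $F\cdot G$. To see this, write $F\cdot G=\mathbb E(F\cdot\xi)(G\cdot\xi)$ with $\xi$ standard Gaussian. Then use Cauchy–Schwarz and $\mathbb E\|F\cdot\xi\|_s^2\le\||F|\|_s^2$, which follows from Minkowski's inequality because $s\le2$.

Translate both measures into $B$. This multiplies the integrand by unimodular factors $e_1(x)e_2(a)$. Let $x',a'$ be independent and uniform in $\rho B$, and put $y=x+x'$, $z=a+a'$. Then
$$\theta\langle x,a\rangle=\theta\langle y,z\rangle+U\cdot V,\qquad U=-(\theta x',x),\quad V=(z,\theta a').$$
Here $U$ depends only on $(x,x')$, $V$ depends only on $(a,a')$, and $|U|,|V|\le3$.

The densities $\varphi_1,\varphi_2$ of $y,z$ have integral at most $1$ and satisfy $\varphi_j\le A_j^d/\operatorname{vol}B\le(A_j\sqrt d)^d$. Hence $\|\varphi_j\|_s\le\|\varphi_j\|_\infty^{1/q}\le dA_j^2$.

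Expand $e^{iU\cdot V}=\sum_ki^k\,U^{\otimes k}\cdot V^{\otimes k}/k!$ and condition on $y$ and $z$. The integral becomes
$$\sum_{k\ge0}\frac{i^k}{k!}\iint e^{i\theta\langle y,z\rangle}F_k(y)\cdot G_k(z)\,dy\,dz,\qquad|F_k|\le3^k\varphi_1,\quad|G_k|\le3^k\varphi_2.$$
Its modulus is at most $e^9\cdot C(d\theta^2)^{-1}\cdot d^2A_1^2A_2^2$. ∎

**Lemma 6.** *There is a constant $C_*$ with the following property. Let $d\ge20$, $0<\delta\le d^{-C_*}$ and $\eta=\delta/d$. For every finitely supported probability measure $\nu$ on $D$ there is a matrix $Q$ on $\operatorname{supp}\nu\times\operatorname{supp}\mu$, of rank at most $(C/\delta)^n$, such that*
$$\iint\big(f_x(a)-Q(x,a)\big)^2d\nu\,d\mu\le C\eta^{2p}\frac{\delta}{\sqrt d}=C\sqrt d\,\eta^{2p+1}.$$

*Proof.* Let $r=d^{-C_1}$, where $C_1\ge5$ is chosen in Step 1, and let $C_*=100C_1$. Thus $\eta\le r^{100}$. We use the following observation.

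> $(*)$ Let $X\subset D$, $Y\subset S$, $\tau\le\eta$ and $\ell/\tau\ge\eta^{-1/20}$. Suppose that $\langle\cdot,a\rangle$ oscillates by at most $\ell$ on $X$ for every $a\in Y$, or that $\langle x,\cdot\rangle$ oscillates by at most $\ell$ on $Y$ for every $x\in X$. Then on $X\times Y$ the matrix $h_\tau(\langle x,a\rangle)$ is uniformly within $C\eta^{p+1}$ of a matrix of rank at most $(C\ell/(n\tau))^n$.

To prove it, apply (3) with $K=\lceil C\ell/\tau\rceil\ge n$, separately for each $a$ in the first case and each $x$ in the second. The approximants are polynomials in the other variable, so (4) bounds the rank. Also $2^{-K}\le C\eta$.

We will apply $(*)$ on disjoint rectangles. The errors it introduces therefore contribute at most $C\eta^{2p+2}$ in total.

**Step 1: heavy points.** Let $\mathcal R$ consist of the numbers $2^{-j}r$, $j\ge0$, that are at least $\eta^{0.95}$. Call $x\in\operatorname{supp}\nu$ *heavy* if $\nu(B(x,\rho))>\rho^{0.9d}$ for some $\rho\in\mathcal R$, and *light* otherwise. Do the same for $\mu$.

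Take a maximal disjoint family of such balls for each $\rho$ and double the radii. This partitions the heavy points of either measure into clusters, with at most $\rho^{-0.9d}$ clusters of diameter at most $4\rho$ assigned to each $\rho\in\mathcal R$. The set $\mathcal H$ of pairs $(x,a)$ with a heavy entry is the disjoint union of the rectangles
$$(\text{cluster of }\nu)\times\operatorname{supp}\mu,\qquad(\text{light points of }\nu)\times(\text{cluster of }\mu).$$

On $\mathcal H$ we split $|t|^p$ at scale $\tau_0=\eta\,d^{-1/(4p)}$. Apply $(*)$ to $h_{\tau_0}$ on each rectangle, with $\ell=4R\rho$. The rank used is at most $(d^{C_2}\rho/\delta)^n$, where $C_2$ does not depend on $C_1$. Since $n-0.9d\ge d/20$, the total rank is at most
$$2d^{C_2n}\delta^{-n}\sum_{\rho\in\mathcal R}\rho^{\,n-0.9d}\le4d^{C_2n}r^{d/20}\delta^{-n}\le4\delta^{-n}$$
for $C_1=\max(5,20C_2)$.

By Lemma 4 with $u=\delta$, the full matrix $b_{\tau_0}(\langle x,a\rangle)$ has an approximant of rank at most $(C/\delta)^n$ with mean square error at most $C\tau_0^{2p}\delta=C\eta^{2p}\delta/\sqrt d$. Restricting this approximant to $\mathcal H$, which is a disjoint union of two rectangles, at most doubles its rank. This settles the pairs in $\mathcal H$.

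**Step 2: the smooth part on light pairs.** Take a maximal $r$-separated set of light points of $\nu$, and assign each light point to a nearest one. This gives at most $(3/r)^d$ cells $X$, each within distance $r$ of its centre. A ball of radius $r$ meets at most $5^d$ cells.

Let $A(X)$ be the least element of $\{1,2,4,\dots\}$ with $\nu(X)\le(A(X)r)^d$. If $A(X)>1$, then $(A(X)r)^d\le2^d\nu(X)$. Consequently
$$A(X)\le2/r,\qquad\sum_X(A(X)r)^n\le r^{-1}\sum_X(A(X)r)^d\le r^{-1}(3^d+2^d)\le C^n.$$
Define cells $Y$ and numbers $A(Y)$ for $\mu$ in the same way. On $X\times Y$ we split $|t|^p$ at scale
$$\tau=\frac{\eta}{A(X)A(Y)}.$$

Let $a_0$ be the centre of $Y$. Cut $X$ into at most $3/r$ slices, on each of which $\langle\cdot,a_0\rangle$ oscillates by at most $r^2$. For $x,x'$ in one slice and $a\in Y$ we have $|\langle x-x',a\rangle|\le3r^2$. Apply $(*)$ with $\ell=3r^2$ to the product of each slice with $Y$. The total rank is at most
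$$\frac3r\sum_{X,Y}\Big(\frac{Cr^2A(X)A(Y)}\delta\Big)^n\le(C/\delta)^n.$$

**Step 3: the remainder on light pairs.** Here we approximate $b_\tau$ by zero. Fix powers of two $A,A'\le2/r$, and put $\tau=\eta/(AA')$. Let $\nu_A$ and $\mu_{A'}$ be the restrictions of $\nu$ and $\mu$ to the cells with $A(X)=A$ and $A(Y)=A'$. Put
$$\phi(\theta)=\iint e^{i\theta\langle x,a\rangle}d\nu_A\,d\mu_{A'}.$$

Every ball of radius $r/2$ has $\nu_A$-measure at most $(5Ar)^d$, and similarly for $\mu_{A'}$. Lemma 5 with $\rho=r/2$ gives
$$|\phi(\theta)|\le\min\{1,\,Cd(AA'/\theta)^2\}\qquad(0<\theta\le2/r).$$

Now let $2/r\le\theta\le1/\tau$, so that $\theta\le4\eta^{-1.02}$. Let $\rho$ be the largest number $2^{-j}r$, $j\ge0$, not exceeding $4\theta^{-0.9}$. Then
$$\rho\ge\min(r,2\theta^{-0.9})\ge\max(2/\theta,\eta^{0.95}),$$
so $\rho\in\mathcal R$. A ball of radius $1/\theta$ that contains a light point lies in the ball of radius $\rho$ about that point. Its measure is therefore at most $\rho^{0.9d}\le(4\theta^{-0.81})^d$. Lemma 5, with radius $1/\theta$ and $A_1=A_2=4\theta^{0.19}$, gives $|\phi(\theta)|\le Cd\,\theta^{-1.24}$.

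Combining the two ranges,
$$\int_0^{1/\tau}|\phi(\theta)|\,d\theta\le C\sqrt d\,AA'+Cd\,r^{0.24}\le C\sqrt d\,AA'.$$

The function $b^2$ is dominated by a constant multiple of the convolution of $(1+t^2)^{-1}$ with the Fejér kernel. This majorant has a bounded Fourier transform supported in $[-1,1]$. Hence
$$\iint b_\tau(\langle x,a\rangle)^2d\nu_A\,d\mu_{A'}\le C\tau^{2p+1}\int_0^{1/\tau}|\phi|\le C\sqrt d\,\eta^{2p+1}(AA')^{-2p}.$$
Summing over the powers of two $A,A'$ completes the proof. ∎

**Proposition 7.** *Let $0<\delta\le1$ and $\eta=\delta/d$. Assume either that $\vartheta=1$, or that $\vartheta=d^{-1/2}$ and $\delta\le d^{-C_*}$. There is a subspace $V\subset L_2(\mu)$ with $\dim V\le(C/\delta)^n$ such that, in the quotient $L_2(\mu)/V$:*

*(a) for every $0<u\le1$, the family $\{f_x:x\in D\}$ has a $C\eta^p\sqrt u$-net of size at most $(C/u)^n$;*

*(b) $\|f_x\|\le C\eta^p\sqrt{\vartheta\delta}$ for all $x\in D$.*

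*Proof.* Each interval $I_a$ has length at most $2$. Let $q_a$ be the polynomial in (3) for $I=I_a$, $\tau=\eta$ and $K=\lceil C/\eta\rceil$. By (4), the functions $a\mapsto q_a(\langle x,a\rangle)$, $x\in D$, span a space of dimension at most $(C/\delta)^n$. Include this space in $V$.

The remainders $\beta_a(t)=|t|^p-q_a(t)$ have variation at most $C\eta^p$ on $I_a$, so Lemma 4 gives (a). Adding to $V$ the net for $u=\delta$ gives (b) when $\vartheta=1$, and hence also when $d<20$.

In the remaining case, let $k$ and $\sigma^2$ be the rank and error bounds of Lemma 6. Let $\mathcal P$ be the compact convex set of symmetric operators $\Pi$ on $L_2(\mu)$ with $0\le\Pi\le I$ and $\operatorname{tr}\Pi\le k$. For every finitely supported probability measure $\nu$ on $D$, the orthogonal projection $\Pi$ onto the row space of $Q$ lies in $\mathcal P$ and satisfies
$$\int\langle(I-\Pi)f_x,f_x\rangle\,d\nu(x)\le\sigma^2.$$
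By the minimax theorem and compactness, a single $\Pi\in\mathcal P$ satisfies $\langle(I-\Pi)f_x,f_x\rangle\le\sigma^2$ for all $x\in D$. Its eigenvectors with eigenvalue at least $1/2$ span a space of dimension at most $2k$. Every $f_x$ is within $\sqrt2\,\sigma$ of this space, and we add it to $V$. ∎

## 4. The upper bounds

Approximating a basis by simple functions, we may assume that $E$ is $\mathbb R^d$ with $\|x\|^p=\sum_i|\langle x,v_i\rangle|^p$, for finitely many nonzero vectors $v_i$ spanning $\mathbb R^d$.

We pass to Lewis position. Minimise $\sum_i|Tv_i|^p$ over $T\in SL_d$, and replace $v_i$ by $Tv_i$. The minimum exists because the $v_i$ span. The first-order condition says that $\sum_i|v_i|^{p-2}v_i\otimes v_i$ is a multiple of $I$. After rescaling,
$$\|x\|^p=\int f_x\,d\mu_0,\qquad\int a\otimes a\,d\mu_0(a)=I/d,$$
for a finitely supported probability measure $\mu_0$ on $S$.

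**Lemma 8.** *There is a union $\mathcal X$ of at most $C^d$ discs such that every nonzero vector has a multiple $x\in\mathcal X$ with $\|x\|\ge d^{-1/2}$.*

*Proof.* Let $U=\{x:\|x\|\le2d^{-1/2}\}$. If $p>2$, then $\|x\|\ge|x|/\sqrt d$, so $U\subset2B$.

If $p<2$, then $d^{-1/p}|x|\le\|x\|\le|x|/\sqrt d$. Thus $U\subset2d^{1/p}B$ and $U+B\subset\{\|x\|\le Cd^{-1/2}\}$. By (T2) with $f(t)=e^{-|t|^p}$,
$$\operatorname{vol}\{\|x\|\le1\}\le e^d\int e^{-d\|x\|^p}dx\le C^d,$$
so $\operatorname{vol}(U+B)\le C^d\operatorname{vol}B$.

In both cases $U$ is covered by $C^d$ unit balls centred in $U$, and these lie in $RB$. Let $\mathcal X$ be the union of their intersections with the hyperplanes $\{x_j=k/d\}$, where $1\le j\le d$ and $k\in\mathbb Z$. Each ball meets at most $d(2d+1)$ of these hyperplanes.

If $\|x\|=d^{-1/2}$, then $|x|\ge d^{-1/2}$, so $|x_j|\ge1/d$ for some $j$. Hence $tx_j\in d^{-1}\mathbb Z$ for some $t\in[1,2]$, and $tx\in\mathcal X$. ∎

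**Lemma 9.** *Assume either that $\vartheta=1$ and $m\ge e^{Cd}$, or that $\vartheta=d^{-1/2}$ and $m\ge d^{Cd}$. For every probability measure $\mu$ on $S$ with $m$ atoms there is a probability measure $\mu'$, supported on at most $(1-\kappa_0/4)m$ of these atoms, such that*
$$\sup_{x\in\mathcal X}\Big|\int f_x\,d(\mu'-\mu)\Big|\le C\,d^{-p}\sqrt{\vartheta d\log d}\;m^{-1/\alpha}.$$

*Proof.* Choose $k=\lceil m/2\rceil$ atoms $a_1,\dots,a_k$ with masses $\mu_i\le2/m$. Put $\delta=C_3m^{-1/n}$ and $\eta=\delta/d$. Apply Proposition 7 to each disc of $\mathcal X$ and the uniform probability measure on these $k$ atoms. Let $V$ be spanned by all the resulting spaces and the constants. If $C_3$ is large, then $\dim V\le c_0k$. The hypothesis on $m$ ensures that $\delta$ is admissible. Put
$$F=\Big\{s\in\mathbb R^k:\sum_i\mu_is_iv(a_i)=0\text{ for all }v\in V\Big\},\qquad\mathcal T=\big\{P_F\big(\mu_if_x(a_i)\big)_{i\le k}:x\in\mathcal X\big\},$$
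where $P_F$ is the orthogonal projection onto $F$.

The map $f\mapsto P_F(\mu_if(a_i))_i$ vanishes on $V$ and has norm at most $2/\sqrt m$. By Proposition 7(b), $\mathcal T$ lies in the ball of radius
$$\varrho=C\eta^p\sqrt{\vartheta\delta/m}.$$
By Proposition 7(a) with $u=4^{-j}\vartheta\delta$, for each $j\ge1$ there is a $2^{-j}\varrho$-net $\mathcal T_j\subset\mathcal T$ with
$$|\mathcal T_j|\le C^d\big(C4^j\sqrt d/\delta\big)^n\le m\,d^{Cdj}.$$

Put $\mathcal T_0=\{0\}$. For $t\in\mathcal T_j$ choose $\pi_jt\in\mathcal T_{j-1}$ within distance $2^{1-j}\varrho$. Let $\lambda_j=C_4\sqrt{jd\log d}$ and
$$\mathcal K=\{s\in F:|\langle s,t-\pi_jt\rangle|\le\lambda_j2^{1-j}\varrho\ \text{ for all }j\ge1,\ t\in\mathcal T_j\}.$$
By Šidák's inequality, for $C_4$ large the Gaussian measure of $\mathcal K$ is at least
$$\exp\Big(-2\sum_j|\mathcal T_j|e^{-\lambda_j^2/2}\Big)\ge e^{-c_0k}.$$
Summing along chains gives $|\langle s,t\rangle|\le C\varrho\sqrt{d\log d}$ for all $s\in\mathcal K$ and $t\in\mathcal T$.

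By (T4) and symmetry, some $s\in\mathcal K\cap[-1,1]^k$ has at least $\kappa_0k/2$ coordinates equal to $-1$. Replace $\mu_i$ by $\mu_i(1+s_i)$ for $i\le k$. The total mass is unchanged because $V$ contains the constants. The error on $\mathcal X$ is at most $C\varrho\sqrt{d\log d}$, which is the stated bound by (1). ∎

*Proof of the upper bounds in Theorem 1.* Take $\vartheta=d^{-1/2}$ in (i) and $\vartheta=1$ in (ii). Let
$$N=\big\lceil(C_5\,\vartheta\,d^{1-p}\log d)^{\alpha/2}\varepsilon^{-\alpha}\big\rceil.$$
By (1) and the hypothesis on $\varepsilon$, the number $N$ exceeds the threshold in Lemma 9, and $N\le C\vartheta\,d^{1-p}(\log d)\,\varepsilon^{-\alpha}$.

Starting from $\mu_0$, apply Lemma 9 until we reach a measure $\tilde\mu$ with at most $N$ atoms. The numbers of atoms decrease geometrically and $1/\alpha>1/2$. So the total error on $\mathcal X$ is at most $Cd^{-p}\sqrt{\vartheta d\log d}\,N^{-1/\alpha}$. By Lemma 8 and homogeneity, for all $x\in\mathbb R^d$,
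$$\Big|\int f_x\,d\tilde\mu-\|x\|^p\Big|\le C\sqrt{\vartheta\,d^{1-p}\log d}\;N^{-1/\alpha}\|x\|^p\le CC_5^{-1/2}\varepsilon\|x\|^p.$$
For $C_5$ large, a multiple of the map $x\mapsto(\tilde\mu(\{a\})^{1/p}\langle x,a\rangle)_{a\in\operatorname{supp}\tilde\mu}$ is the required embedding. ∎

## 5. The lower bound

This section does not use Sections 3 and 4. Let $L\ge2$ be a power of two and put $H=2L\lceil\sqrt d\rceil$. Set $L_l=H$ for $l\le\min(4,n)$, and choose $L_l\in\{L,2L\}$ for $4<l\le n$. Define
$$\Lambda=\prod_{l=1}^n\{1,\dots,L_l\},\qquad M=|\Lambda|,\qquad\beta=(HM)^{-1/2}.$$
Every $a\in\Lambda$ satisfies $\|a\|_\infty\le H$ and $|a|\le3H$.

**Proposition 10.** *If $0<\varepsilon\le1$ and $N_p(d,\varepsilon)\le M/16$, then $\varepsilon H^p\ge c\,\beta\sqrt{d\log d}$.*

*Proof of the lower bound in Theorem 1.* The least available value of $M$ is at most $C^d$, and consecutive available values differ by a factor of at most $16$. So we can arrange
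$$16N_p(d,\varepsilon)\le M\le\max\{256N_p(d,\varepsilon),\,C^d\}.$$
Since $H\le4\sqrt d\,M^{1/n}$, Proposition 10 gives $\varepsilon\ge c(d^{1/2-p}\log d)^{1/2}M^{-1/\alpha}$. By (1),
$$M\ge c\,d^{1/2-p}(\log d)\,\varepsilon^{-\alpha}.$$
If $\varepsilon\le e^{-C'd}$ with $C'$ large, the right side exceeds $C^d$. It is then at most $256N_p(d,\varepsilon)$. ∎

The rest of the section proves Proposition 10. We write $x=(u,y)\in\mathbb R\times\mathbb R^n$ and $\hat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$.

### Step 1: the subspaces and their filtered errors

For $\sigma\in\{1,2\}^\Lambda$ put $\mu_\sigma=M^{-1}\sum_{a\in\Lambda}\sigma_a\delta_a$. The affine functions $a\mapsto u+\langle y,a\rangle$ form a $d$-dimensional subspace of $L_p(\mu_\sigma)$, which embeds isometrically in $L_p[0,1]$. By hypothesis there are at most $M/16$ linear forms $\ell_j$ such that
$$\Big|\int|u+\langle y,a\rangle|^pd\mu_\sigma(a)-\sum_j|\ell_j(x)|^p\Big|\le C\varepsilon\,\Omega(x),\qquad\Omega(x)=1+\frac1M\sum_{a\in\Lambda}|u+\langle y,a\rangle|^p.\tag{5}$$
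The forms that involve $u$ contribute $\int|u+\langle y,z\rangle|^pd\nu_\sigma(z)$, where $\nu_\sigma$ is a positive measure on $\mathbb R^n$ with at most $M/16$ atoms.

Fix a smooth even $\gamma\ge0$, supported in $\{1\le|t|\le2\}$ and equal to $1$ on $[\frac54,\frac74]$. Put
$$g(u)=\int\gamma(t)e^{itu}dt,\qquad g_z(x)=g(u+\langle y,z\rangle).$$
Let $\kappa$ be the Schwartz function with $\hat\kappa(t)=2\gamma(t)|t|^{1+p}/c_p$. All its moments vanish, so (2) gives $|\cdot|^p*\kappa=g$.

Convolve the difference in (5) with $\kappa$ in the variable $u$. The forms that do not involve $u$ disappear, and we obtain
$$G_\sigma:=\int g_z\,d(\mu_\sigma-\nu_\sigma)(z),\qquad|G_\sigma(x)|\le C\varepsilon\,\Omega(x).\tag{6}$$

### Step 2: a window

Fix a strictly positive even Schwartz probability density $w_0$ such that $\hat w_0$ is nonnegative and supported in $[-\frac1{10},\frac1{10}]$. For example, normalise the convolution of a Gaussian with $\varphi^2$, where $\hat\varphi$ is a narrow nonnegative even bump. Put
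$$w(x)=H^{-1}w_0(u/H)\prod_{l=1}^nw_0(y_l),\qquad\chi(y)=\prod_{l\le\min(4,n)}\sin^2(y_l/20).$$
Write $(\cdot,\cdot)$ and $\|\cdot\|_w$ for the inner product and norm of $L_2(w\,dx)$. We need three facts.

First,
$$\|\Omega\|_w\le CH^p,\qquad\|g_z\|_w^2\le C/H\quad(z\in\mathbb R^n).\tag{7}$$
The first bound follows from Khintchine's inequality and $|a|\le3H$. The second follows by integrating in $u$.

Second,
$$(\chi g_a,g_a)\ge c/H\qquad(a\in\Lambda).\tag{8}$$
Indeed, by Chebyshev's inequality the integral of $\chi(y)\prod_lw_0(y_l)$ over $\{|\langle y,a\rangle|\le CH\}$ is at least $c$. For such $y$ we have $\int H^{-1}w_0(u/H)g_a^2\,du\ge c/H$.

Third,
$$(g_a,g_z)=(\chi g_a,g_z)=0\qquad\text{if }a\in\Lambda\text{ and }\|a-z\|_\infty>0.3.\tag{9}$$
Indeed,
$$(\chi g_a,g_z)=\iint\gamma(t)\gamma(s)\,\widehat{w\chi}(t-s,\,ta-sz)\,dt\,ds.$$
The integrand vanishes unless $|s|\ge1$, $|t-s|\le1/(10H)$ and $\|ta-sz\|_\infty\le1/5$. These conditions force $\|a-z\|_\infty\le0.3$. The same argument works without $\chi$.

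### Step 3: a Gaussian field correlates with the errors

Let $\xi_a$, $a\in\Lambda$, be independent standard Gaussians. Put
$$Z(x)=\sqrt{H/M}\,\chi(y)\sum_{a\in\Lambda}\xi_ag_a(x),\qquad\Gamma(x,x')=\mathbb EZ(x)Z(x').$$

Define $v_\sigma\in\mathbb R^\Lambda$ by $v_\sigma(a)=(\chi g_a,G_\sigma)$. By (9), each atom of $\nu_\sigma$ affects at most one coordinate. So $v_\sigma(a)=\sigma_aM^{-1}(\chi g_a,g_a)$ for all but at most $M/16$ points $a$.

By the Gilbert–Varshamov bound, there are at least $e^{M/8}$ vectors $\sigma$ with mutual Hamming distances at least $M/4$. By (8), any two of the corresponding $v_\sigma$ differ by at least $c/(HM)$ in at least $M/8$ coordinates. Sudakov's inequality gives $\mathbb E\max_\sigma\langle\xi,v_\sigma\rangle\ge c/H$, that is,
$$\mathbb E\max_\sigma\,(Z,G_\sigma)\ge c\beta.\tag{10}$$

For all $t$ we have $\sum_{j\in\mathbb Z}|g(t+jy_1)|\le C/\min(|y_1|,1)$. Also $\chi(y)\le\min(|y_1|,1)$. Summing first over the coordinate $a_1$ gives $\frac HM\chi(y)\sum_a|g_a(x)|\le C$. Therefore
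$$|\Gamma(x,x')|\le C,\qquad\int_{\mathbb R}|\Gamma(x,(u',y'))|\,du'\le C.\tag{11}$$

In particular $\mathbb E|Z(x)|\le C$, so (6), (7) and (10) give $\varepsilon H^p\ge c\beta$. This proves the proposition when $d$ is bounded in terms of $p$. From now on $d$ is large, and in particular $n\ge4$. We may also assume that
$$\varepsilon H^p\le d\beta,\tag{12}$$
since otherwise there is nothing to prove.

### Step 4: high powers of the covariance

We claim that
$$\sup_x\int|\Gamma(x,x')|^k\,w(x')\,dx'\le C^{k+n}k^{-n/2}M^{-1}\qquad(k\ge4).\tag{13}$$

For $J\ge2$ put $D_J(t)=J^{-1}\sum_{j=1}^Je^{ijt}$. The elementary bound $|D_J(t)|^2\le(1+cJ^2t^2)^{-1}$ on $[-\pi,\pi]$ and Bernoulli's inequality give
$$\int_{-\pi}^\pi|D_J(t)|^q\,dt\le\frac C{J\sqrt q}\qquad(q\ge2).\tag{14}$$
Put $\Phi(z)=\prod_l|D_{L_l}(z_l)|$. Inserting the definition of $g$ into $\Gamma$, we get
$$|\Gamma(x,x')|\le\Gamma^*(y,y'):=H\chi(y)\iint\gamma(t)\gamma(s)\,\Phi(ty-sy')\,dt\,ds.$$

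The measure $H\chi(y)\gamma(t)\gamma(s)\Phi(ty-sy')^{1/2}\,dt\,ds$ has mass at most $C$. To see this, keep only the first four factors of $\Phi$ and apply Hölder's inequality in $t$, using
$$\int_{-2}^2|D_H(ty_l-sy_l')|^2dt\le\frac C{H\min(|y_l|,1)},\qquad\chi(y)\le\prod_{l\le4}\min(|y_l|,1).$$
Hölder's inequality for this measure now yields
$$\Gamma^*(y,y')^{k-1}\le C^kH\iint\gamma(t)\gamma(s)\,\Phi(ty-sy')^{k/2}\,dt\,ds.$$

Integrate against $\prod_lw_0(y_l')\,dy'$. For $1\le|s|\le2$, the variable $sy_l'$ has a bounded density modulo $2\pi$. So by (14) the result is at most $C^{k+n}Hk^{-n/2}/M$. By (11), the remaining factor $|\Gamma|$ has integral at most $C/H$ against $H^{-1}w_0(u'/H)\,du'$, for every $y'$. This proves (13).

### Step 5: the approximating measures are spread out

Fix $h_0\in(0,\frac1{10}]$ such that $\hat w_0\ge\frac12$ on $[-3h_0,3h_0]$. Let $\mathcal Q_k$ be the family of half-open cubes of the grid $h_0\mathbb Z^n$ that meet the box $\prod_l[-3kL_l,3kL_l]$. Then $|\mathcal Q_k|\le(Ck)^nM$. We claim that, for every $\sigma$ and every $k\ge1$,
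$$\Big(\sum_{Q\in\mathcal Q_k}\big((\mu_\sigma+\nu_\sigma)(Q)\big)^{8/7}\Big)^{7/8}\le C^n\sqrt k\,M^{-1/8}.\tag{15}$$

By (7) and (9), $\|\int g_z\,d\mu_\sigma\|_w\le C\beta$. With (6), (7) and (12), this gives $\|\int g_z\,d\nu_\sigma\|_w\le Cd\beta$. For all $z,z'$,
$$(g_z,g_{z'})=\iint\gamma(t)\gamma(s)\,\hat w_0(H(t-s))\prod_l\hat w_0(tz_l-sz_l')\,dt\,ds\ \ge\ 0.$$

Suppose that $z,z'$ lie in the same cube of $\mathcal Q_k$, so that $\|z\|_\infty\le4kH$. If $t,s\in[\frac54,\frac74]$ and $|t-s|\le h_0/(4kH)$, every factor of the integrand is at least $\frac12$. Hence $(g_z,g_{z'})\ge c2^{-n}/(kH)$. Since $\nu_\sigma$ is positive,
$$\sum_{Q\in\mathcal Q_k}\nu_\sigma(Q)^2\le C2^nkH\,(d\beta)^2\le C^nk/M.$$
Also $\sum_Q\mu_\sigma(Q)^2\le4/M$. At most $2M$ cubes carry any mass, so Hölder's inequality gives (15).

### Step 6: higher Wick powers hardly correlate with the errors

Define the Wick powers $Z_k$ by
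$$\mathcal E_\lambda(x):=\exp\Big(\lambda Z(x)-\frac{\lambda^2}2\Gamma(x,x)\Big)=\sum_{k\ge0}\frac{\lambda^k}{k!}Z_k(x).$$
For each value of $\xi$ the series converges uniformly in $x$, because $Z$ and $\Gamma$ are bounded. We use the following standard facts [J]. One has $\mathbb E\,\mathcal E_\lambda(x)=1$ and $Z_1=Z$. The variable $Z_k(x)$ is a linear combination of the terms $Z(x)^{k-2j}\Gamma(x,x)^j$, lies in the $k$th Wiener chaos, and satisfies $\mathbb EZ_k(x)Z_k(x')=k!\,\Gamma(x,x')^k$.

We claim that, for a constant $C_0\ge1$,
$$\mathbb E\max_\sigma|(Z_k,G_\sigma)|\le\sqrt{k!}\;C_0^{k+n}\,k^{-n/8}\beta\qquad(k\ge4).\tag{16}$$

Put $\psi_k(z)=(Z_k,g_z)=\int\gamma(t)\,\widehat{wZ_k}(t,tz)\,dt$. Then $(Z_k,G_\sigma)=\int\psi_k\,d(\mu_\sigma-\nu_\sigma)$. The function $Z_k$ is a linear combination of products of $k$ functions $\chi g_a$ with $a\in\Lambda$. So the frequencies of $wZ_k$ in the variable $y_l$ have modulus at most $k(2L_l+\frac1{10})+\frac1{10}\le3kL_l$. Therefore $\psi_k$ vanishes outside the cubes of $\mathcal Q_k$.

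By (13) and the inequality $2|f(x)f(x')|\le f(x)^2+f(x')^2$, every $f\in L_2(w)$ satisfies
$$\mathbb E(Z_k,f)^2\le k!\,C^{k+n}k^{-n/2}M^{-1}\|f\|_w^2.$$
For $I\subset\{1,\dots,n\}$ let $\partial_I=\prod_{l\in I}\partial/\partial z_l$. Then
$$\partial_Ig_z(x)=g^{(|I|)}(u+\langle y,z\rangle)\prod_{l\in I}y_l.$$
Since $\|g^{(j)}\|_{L_2(\mathbb R)}\le C2^j$, we have $\|\partial_Ig_z\|_w^2\le C^n/H$. Hypercontractivity now gives, for all $z$ and $I$,
$$\big(\mathbb E|\partial_I\psi_k(z)|^8\big)^{1/8}\le\sqrt{k!}\;C^{k+n}k^{-n/4}\beta.$$

On a cube $Q$ of side at most $1$, the fundamental theorem of calculus, applied in each variable, gives
$$\sup_Q|\psi_k|\le\sum_I\frac1{\operatorname{vol}Q}\int_Q|\partial_I\psi_k|.$$
There are $2^n$ terms, so Minkowski's inequality yields
$$\big(\mathbb E\sup_Q|\psi_k|^8\big)^{1/8}\le\sqrt{k!}\;C^{k+n}k^{-n/4}\beta.$$
Finally, by (15) and Hölder's inequality,
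$$\begin{aligned}\mathbb E\max_\sigma|(Z_k,G_\sigma)|&\le C^n\sqrt k\,M^{-1/8}\Big(\sum_{Q\in\mathcal Q_k}\mathbb E\sup_Q|\psi_k|^8\Big)^{1/8}\\&\le C^n\sqrt k\,(Ck)^{n/8}\sqrt{k!}\;C^{k+n}k^{-n/4}\beta.\end{aligned}$$
This proves (16).

### Step 7: the exponential test

Put $\omega=\frac14\sqrt{n\log n}$, $\lambda=\omega/(2C_0)$ and $k_0=\lceil(eC_0)^{16}\rceil$. If $k\ge\sqrt n$, then
$$\omega^k/\sqrt{k!}\le e^{\omega^2/2}=n^{n/32}\le k^{n/16}.$$
If $k<\sqrt n$, then $\omega^k\le n^{\sqrt n}\le e^n$. So (16) gives
$$\sum_{k\ge k_0}\frac{\lambda^k}{k!}\,\mathbb E\max_\sigma|(Z_k,G_\sigma)|\le\beta\sum_{k\ge k_0}2^{-k}\big(eC_0k^{-1/16}\big)^n\le\beta.\tag{17}$$

By solving a Vandermonde system, choose real numbers $q_1,\dots,q_{k_0}$ such that $\sum_jq_j(j/k_0)^k$ equals $1$ for $k=1$ and equals $0$ for all other $k$ with $0\le k<k_0$. The number $W=\sum_j|q_j|$ depends only on $p$. Put
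$$\Psi=\sum_{j=1}^{k_0}q_j\,\mathcal E_{j\lambda/k_0}=\lambda Z+\sum_{k\ge k_0}e_k\frac{\lambda^k}{k!}Z_k,\qquad\text{where }|e_k|\le W.$$
By (10) and (17),
$$\mathbb E\max_\sigma\,(\Psi,G_\sigma)\ge(c\lambda-W)\beta.$$

On the other hand, each exponential is positive with mean $1$, so $\mathbb E|\Psi(x)|\le W$ for every $x$. By (6) and (7),
$$\mathbb E\max_\sigma\,(\Psi,G_\sigma)\le C\varepsilon\int\Omega(x)\,\mathbb E|\Psi(x)|\,w(x)\,dx\le CW\varepsilon H^p.$$
For $d$ large in terms of $p$ we have $c\lambda\ge2W$. Hence $\varepsilon H^p\ge c'\lambda\beta\ge c''\beta\sqrt{d\log d}$. This proves Proposition 10 and completes the proof of Theorem 1. ∎
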